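\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\real}{\mathbb R}
\newcommand{\Id}{\mathbf 1}
\newcommand{\moy}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\I}{\mathrm i}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Prescribing the Heat Flux in Oscillator Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which steady heat fluxes can occur in harmonic networks driven by Langevin baths. For every connected graph and every set of baths, we characterize the maps from temperatures to fluxes that attractive springs can produce when each edge may be replaced by a chain. The constraints are the absence of flux at equilibrium and in dead ends, energy conservation, and the symmetry and positivity of the conductances between baths. There are no others: in particular, circulations can be prescribed exactly and can be arbitrarily large. With two baths and couplings of either sign, almost every conserved flow below a sharp bound on the net current is obtained without adding any mass. Prescribed fluxes can still be obtained after anharmonic perturbations with small Hessian.
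\end{abstract}

\section{Oscillators on a graph}

This paper deals with the inverse problem of stationary heat transport: which patterns of flux can a network of oscillators sustain? Eckmann and Zabey \cite{EZ} gave four examples in which heat circulates or runs against the temperature gradient, and summed them up with the phrase ``anything is possible.'' We replace this phrase by a necessary and sufficient condition, valid for any graph and any number of baths. Harmonic networks are treated first, and weakly anharmonic ones in the last section.

Let $G$ be a finite connected simple graph with a unit mass at each vertex. A set $\HH$ of $m\ge2$ vertices, called \emph{baths}, is coupled to reservoirs with temperatures $T_a>0$ and frictions $\Gamma_a>0$. We put $\Gamma_i=0$ for $i\notin\HH$. A \emph{matrix on $G$} is a real symmetric matrix whose off-diagonal entries vanish outside the edges of $G$. A \emph{network} consists of the frictions and a positive definite matrix $V$ on $G$. It evolves by
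\[
dp_i=-(Vq)_i\,dt-\Gamma_ip_i\,dt+\sqrt{2\Gamma_iT_i}\,dB_i,\qquad dq_i=p_i\,dt,
\]
with independent Brownian motions $B_i$. The network is \emph{attractive} if $V_{ij}<0$ on every edge and all pinning constants $\sum_jV_{ij}$ are positive.

We call a matrix \emph{controllable} if none of its eigenvectors vanishes at all the baths. This is equivalent to the rank condition of \cite[Lemma 1]{EZ}, and we require it of $V$ throughout. The drift matrix $A$ is then stable. The unique steady state is the centered Gaussian measure with covariance \cite{EZ,JPS}
\begin{equation}\label{e:Q}
Q=\begin{pmatrix}X&R\\R^*&Y\end{pmatrix}
=\int_0^\infty e^{tA}\begin{pmatrix}2\Gamma T&0\\0&0\end{pmatrix}e^{tA^*}dt,
\qquad A=\begin{pmatrix}-\Gamma&-V\\\Id&0\end{pmatrix},
\end{equation}
where $\Gamma$ and $T$ are viewed as diagonal matrices and $R_{ij}=\moy{p_iq_j}$. The Lyapunov equation for $Q$ gives $R^*=-R$ and
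\begin{equation}\label{e:XR}
[V,R]-\{\Gamma,X\}+2\Gamma T=0,\qquad [V,X]+VR\Gamma+\Gamma RV=0 .
\end{equation}
Braces denote the anticommutator. The second identity expresses the symmetry of $VYV=(X-\Gamma R)V$.

\section{Admissible fluxes}

A \emph{flow} is an antisymmetric function $\phi_{i\to j}$ on the oriented edges. We write $\phi_i=\sum_j\phi_{i\to j}$ and call the flow \emph{conserved} if $\phi_i=0$ for all $i\notin\HH$. The heat flux from $i$ to $j$ is the mean power that the spring between them delivers to $j$:
\[
\phi_{i\to j}=-V_{ij}\moy{q_ip_j}=V_{ij}R_{ij}.
\]
By \eqref{e:XR}, it satisfies $\phi_i=\Gamma_i(T_i-X_{ii})$. It is linear in $T$, and we call the linear map $\Phi$ that sends $T\in\real^\HH$ to $\phi$ the \emph{response} of the network.

A \emph{subdivision} of $G$ is obtained by replacing edges with chains, the added masses being coupled to no reservoir. All springs of such a chain carry the same flux. The flux of a network on a subdivision is therefore a flow on $G$.

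An edge is \emph{live} if it lies on a simple path between two distinct baths, and \emph{dead} otherwise. To describe these edges, join an extra vertex $\infty$ to all baths. Since $G$ is connected, $\infty$ lies in a single block (maximal $2$-connected subgraph) $\mathcal B$, which contains all baths. An edge of $G$ is live exactly when it lies on a cycle through $\infty$, that is, when it belongs to $\mathcal B$. The live edges thus form the connected graph $G_0=\mathcal B-\infty$. Each component of $G-G_0$ contains no bath and has exactly one neighbor in $G_0$.

Much is known about the exchange of heat with the reservoirs. Entropy production is nonnegative \cite{MNV,JPS}, and the hottest bath never absorbs heat \cite{EZ}. The exchange is governed by symmetric nonnegative conductances; see Martinez and Paz \cite{MP} for a general version. We collect the constraints that we need, with a proof for completeness.

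\begin{Lemma}\label{l:nec}
The response of an attractive network on a subdivision of $G$ has the following properties.
\begin{itemize}
\item[\rm(A)] $\Phi(T)=0$ when all temperatures are equal.
\item[\rm(B)] $\Phi(T)$ is conserved and vanishes on the dead edges.
\item[\rm(C)] $\Phi(T)_a=\sum_{b\ne a}K_{ab}(T_a-T_b)$ for $a\in\HH$, with constants $K_{ab}=K_{ba}>0$.
\end{itemize}
Moreover $\Gamma_a>\sum_{b\neq a}K_{ab}$. If $\HH=\{a,b\}$, then every network, attractive or not, satisfies
\begin{equation}\label{e:two}
0\le K_{ab}<\frac{\Gamma_a\Gamma_b}{\Gamma_a+\Gamma_b}.
\end{equation}
\end{Lemma}

\begin{proof}
If all $T_a=1$, then $Q=\Id\oplus V^{-1}$, which gives (A). Let $\GG(\zeta)=(\zeta^2+\zeta\Gamma+V)^{-1}$. The $qp$ and $pp$ blocks of $e^{tA}$ have Laplace transforms $\GG(\zeta)$ and $\zeta\GG(\zeta)$. In particular, the $pp$ block $g(t)$ is symmetric. Put $K_{ab}=2\Gamma_a\Gamma_b\int_0^\infty g_{ab}^2\,dt$, including the case $a=b$. Then \eqref{e:Q} reads $\Gamma_aX_{aa}=\sum_bK_{ab}T_b$, and the equilibrium case gives $\Gamma_a=\sum_bK_{ab}$. For an attractive network and $\zeta>0$, the matrix $\GG(\zeta)^{-1}$ is positive definite and irreducible, with nonpositive off-diagonal entries. Hence all entries of $\GG(\zeta)$ are positive, and so are all $K_{ab}$. This proves (C) and the lower bound on $\Gamma_a$.

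Conservation was noted above. A dead edge has both ends in a set $U\cup\{x\}$, where $U$ contains no bath and $x$ is its only neighbor. For $b\in\HH$ and almost every real $\omega$, we have
\[
\GG_{Ub}(\I\omega)=(\omega^2-V_{UU})^{-1}V_{Ux}\,\GG_{xb}(\I\omega).
\]
So $\overline{\GG_{ib}}\,\GG_{jb}$ is real for $i,j\in U\cup\{x\}$. By Plancherel's formula,
\[
\moy{q_ip_j}=\sum_b\frac{\Gamma_bT_b}{\pi}\int_\real\operatorname{Re}\bigl(\I\omega\,\overline{\GG_{ib}(\I\omega)}\,\GG_{jb}(\I\omega)\bigr)\,d\omega=0 .
\]
This proves (B).

For \eqref{e:two}, use the coordinates $(p,V^{1/2}q)$. The drift becomes $S-\Gamma'$, with $S$ antisymmetric and $\Gamma'=\Gamma\oplus0$. The covariance $Q'$ solves $[S,Q']-\{\Gamma',Q'\}+2\Gamma'T=0$. Multiplying by $Q'$ and taking the trace, we find
\[
\sum_{i\in\HH}\phi_iX_{ii}=\sum_{i\in\HH}\Gamma_i\sum_{j\ne i}(Q'_{ij})^2 .
\]
Take $T_a-T_b=1$. The left side is then $K_{ab}(1-K_{ab}/\Gamma_a-K_{ab}/\Gamma_b)$. If $K_{ab}>0$, some $\moy{p_aq_j}$ is nonzero, so the right side is positive.
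\end{proof}

For the flux inside the network, the earlier results known to us concern particular systems. Circulation on a triangle was found in \cite{EZ}. Marathe, Dhar and Jayannavar \cite{MDJ} placed a loop between band-pass filters and computed a flux in one arm of about five times the net current. Dugar and Chien \cite{DC} studied the parameters for which a local current from cold to hot appears. Our main result is the converse of Lemma~\ref{l:nec}. Let $\beta$ be the number of independent cycles of $G_0$, and put
\[
N=\tfrac12m(m-1)+(m-1)\beta .
\]

\begin{Theorem}\label{t:main}
A linear map $\Phi$ from $\real^\HH$ to the flows on $G$ is the response of an attractive network on a subdivision of $G$ if and only if it satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}.

At most $4N$ masses need to be added to each edge. The frictions can be given any values with $\Gamma_a>2\sum_{b\ne a}K_{ab}$. For two baths they can be given any values satisfying \eqref{e:two}.
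\end{Theorem}

By Lemma~\ref{l:nec}, the condition on the frictions is optimal for two baths, and optimal up to a factor $2$ in general. Subdivision cannot be avoided. Indeed, a chain of $m$ baths has $3m-1$ parameters, while its admissible responses form a set of dimension $m(m-1)/2$, which is larger for $m\geq7$.

Theorem~\ref{t:main} is proved in Section~\ref{s:sup}. We first draw the consequences for a fixed vector $T$ of temperatures, not all equal. Call a nonempty proper subset $S\subset\HH$ \emph{hot} if $T_a\ge T_b$ for all $a\in S$ and $b\in\HH\setminus S$.

\begin{Corollary}\label{c:flow}
A flow $\phi$ is the flux at temperatures $T$ of an attractive network on a subdivision of $G$ if and only if it is conserved, vanishes on the dead edges, and satisfies $\sum_{a\in S}\phi_a>0$ for every hot set $S$.
\end{Corollary}

\begin{proof}
Necessity follows from $\sum_{a\in S}\phi_a=\sum_{a\in S,\,b\notin S}K_{ab}(T_a-T_b)$.

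For the converse, consider the cone generated by the vectors $e_a-e_b$ with $T_a>T_b$. If $f$ is in the dual cone, each nonempty proper level set $\{f>\theta\}$ is hot. Thus $f$ is a constant plus a nonnegative combination of indicators of hot sets. By Farkas' lemma, the cone contains every vector with total sum zero and nonnegative sums over hot sets. Apply this to $(\phi_a)_{a\in\HH}$ minus a small positive multiple of the sum of all generators. We obtain
\begin{equation}\label{e:cone}
(\phi_a)_{a\in\HH}=\sum_{T_a>T_b}k_{ab}(e_a-e_b),\qquad k_{ab}>0 .
\end{equation}
Put $K_{ab}=K_{ba}=k_{ab}/(T_a-T_b)$ if $T_a>T_b$, and $K_{ab}=1$ if $T_a=T_b$. Let $\pi_{ab}$ be the unit flow along a simple path from $a$ to $b$, and set $\Phi_0(T')=\sum_{a<b}K_{ab}(T'_a-T'_b)\pi_{ab}$. Then $\phi-\Phi_0(T)$ is a circulation on $G_0$. Choose a linear form $\ell$ that vanishes on constants and has $\ell(T)=1$. Theorem~\ref{t:main} applies to $\Phi(T')=\Phi_0(T')+\ell(T')(\phi-\Phi_0(T))$, and $\Phi(T)=\phi$.
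\end{proof}

This also settles the question, raised in \cite{EZ}, of the directions in which heat can flow.

\begin{Corollary}
Orient the edges of $G_0$, and add an arc from each bath to every strictly hotter bath. Some attractive network on a subdivision of $G$ has positive flux along all the oriented edges if and only if the resulting directed graph is strongly connected.
\end{Corollary}

\begin{proof}
We have just seen that the condition on hot sets is equivalent to \eqref{e:cone}. Placing $k_{ab}$ on the arc from $b$ to $a$ turns a positive conserved flow satisfying \eqref{e:cone} into a circulation that is positive on all arcs, and conversely. A connected directed graph carries such a circulation exactly when it is strongly connected.
\end{proof}

We can now list all possible fluxes in three of the geometries of \cite{EZ}, with edges replaced by chains.

\begin{Example}[A chain of four baths]
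Take $T=(100,2,20,2)$. The possible fluxes are exactly those with $\phi_{1\to2}>0$, $\phi_{3\to4}>0$ and $\phi_{2\to3}<\phi_{1\to2}$. The flux against the gradient can thus be any fraction less than $1$ of the power supplied by the hottest bath.
\end{Example}

\begin{Example}[A loop]\label{x:loop}
Put two baths on a cycle, with $\Gamma_a=\Gamma_b=1$ and $T_a-T_b=1$. The two arms can carry fluxes $J_1$ and $J_2$ from $a$ to $b$ if and only if $0<J_1+J_2<\frac12$. The circulation therefore has no bound in terms of the temperatures, the frictions and the entropy production.
\end{Example}

\begin{Example}[The pump]
Two chains are joined at their midpoints by an edge that carries no flux. The first carries a flux $J$ from the hottest to the coldest bath. The second lies between two intermediate temperatures and carries a flux $J'>0$ from the lower to the higher one. This is possible if and only if $J'<J$.
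\end{Example}

\section{Strongly pinned networks}

The construction uses three familiar approximations: the rotating wave limit, averaging over fast phases, and the elimination of detuned sites. We prove the versions that we need.

For a controllable matrix $h$, of any signature, consider the \emph{reduced equation}
\begin{equation}\label{e:red}
\I[h,C]+\tfrac12\{\Gamma,C\}=\Gamma T .
\end{equation}
The matrix $A_h=-\I h-\Gamma/2$ is stable, so the left side is an invertible operator on Hermitian matrices, and $C=\int_0^\infty e^{tA_h}\Gamma Te^{tA_h^*}dt$. Since $C=\Id$ when all $T_a=1$, we have
\begin{equation}\label{e:bound}
\|C\|\le\max_a|T_a| .
\end{equation}
We define the flux, and hence the response, of $h$ by $\phi_{i\to j}=2h_{ij}\im C_{ij}$. Imaginary parts of matrices are always taken entry by entry. The diagonal of \eqref{e:red} gives $\phi_i=\Gamma_i(T_i-C_{ii})$. With two baths, $\phi_a=K(T_a-T_b)$, where the \emph{conductance}
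\begin{equation}\label{e:K}
K=\Gamma_a\Gamma_b\int_0^\infty|(e^{tA_h})_{ab}|^2dt
\end{equation}
lies in $[0,\Gamma_a]$ by \eqref{e:bound}.

\begin{Lemma}\label{l:pin}
Let $h$ range over a compact set of controllable matrices. For large $\Omega$, the matrices $V=\Omega^2+2\Omega h$ define networks, which are attractive if $h$ is negative on every edge. As $\Omega\to\infty$, their responses converge to those of $h$, uniformly in $h$.
\end{Lemma}

\begin{proof}
The first claim is clear, since $V$ and $h$ have the same eigenvectors. Put $r=\Omega R$ and $C=X+\I r$. The flux of $V$ is $2h_{ij}r_{ij}$, and \eqref{e:XR} becomes
\[
\I[h,C]+\tfrac12\{\Gamma,C\}+\I\Omega^{-1}(hr\Gamma+\Gamma rh)=\Gamma T .
\]
This is a perturbation of order $\Omega^{-1}$ of the uniformly invertible equation \eqref{e:red}.
\end{proof}

\begin{Lemma}\label{l:avg}
Let $h_n=L_nD+W_n$ be controllable, with $L_n\to\infty$ and $W_n\to W$, and let $C_n$ solve \eqref{e:red} for $h_n$. Every limit point $C$ of $(C_n)$ commutes with $D$. For each eigenprojection $P$ of $D$,
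\[
\I[PWP,PCP]+\tfrac12\{P\Gamma P,PCP\}=P\Gamma TP .
\]
\end{Lemma}

\begin{proof}
Dividing \eqref{e:red} by $L_n$ and using \eqref{e:bound} gives $[D,C]=0$. Multiplying \eqref{e:red} by $P$ on both sides removes the term containing $L_n$. Now pass to the limit and use $[P,C]=0$.
\end{proof}

\begin{Lemma}\label{l:elim}
Split the vertices into two sets, the first containing all baths, and let
\[
k=\begin{pmatrix}k_0&g\\g^*&J\end{pmatrix},\qquad
\hat h=k_0-gJ^{-1}g^*,\qquad
E=\begin{pmatrix}\Id\\Z\end{pmatrix},\qquad Z=-J^{-1}g^* .
\]
Assume that $J$ is invertible with simple spectrum and that $\hat h$ is controllable. Let $\hat C$ solve \eqref{e:red} for $\hat h$, and put $\hat r=\im\hat C$. Let $k_n\to k$, $L_n\to\infty$ and $S_n=\Id\oplus L_n\Id$. If the matrices $S_nk_nS_n$ are controllable, their fluxes converge to $2k_{ij}(E\hat rE^*)_{ij}$.
\end{Lemma}

\begin{proof}
We must show that $S_n(\im C_n)S_n\to E\hat rE^*$. We drop the index $n$ and write $C_{00},C_{01},C_{11}$ for the blocks of $C$. By \eqref{e:bound}, it suffices to work along a subsequence on which they converge. The blocks of \eqref{e:red} are
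\begin{align*}
\I\bigl([k_0,C_{00}]+LgC_{01}^*-LC_{01}g^*\bigr)+\tfrac12\{\Gamma,C_{00}\}&=\Gamma T,\\
\I\bigl(k_0C_{01}+LgC_{11}-LC_{00}g-L^2C_{01}J\bigr)+\tfrac12\Gamma C_{01}&=0,\\
L^2[J,C_{11}]+Lg^*C_{01}-LC_{01}^*g&=0 .
\end{align*}
The second equation gives
\[
LC_{01}=(gC_{11}-C_{00}g)J^{-1}+o(1).
\]
By the third, the limit of $C_{11}$ commutes with $J$. It is therefore real, because $J$ has simple spectrum. It follows that $LgC_{01}^*-LC_{01}g^*=-[gJ^{-1}g^*,C_{00}]+o(1)$, and the first equation gives $C_{00}\to\hat C$. Hence $L\im C_{01}\to\hat rZ^*$. The imaginary part of the third equation now yields
\[
[J,L^2\im C_{11}]\to[J,Z\hat rZ^*].
\]
The map $[J,\cdot\,]$ is injective on antisymmetric matrices, so $L^2\im C_{11}\to Z\hat rZ^*$.
\end{proof}

\section{Superposition of channels}\label{s:sup}

The examples of \cite{EZ} are built by adding the contributions of different baths. We add instead the contributions of different frequency bands, in each of which the network behaves like a small system of our choice. The use of a single band to obtain circulation goes back to \cite{MDJ}.

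A \emph{channel} consists of:
\begin{itemize}
\item a subgraph of $G$ containing two distinguished baths $a$ and $b$;
\item frictions $\gamma_a,\gamma_b>0$, with friction zero at all its other vertices;
\item a continuous family $h(s)$, $0\le s\le1$, of matrices on the subgraph, controllable from $\{a,b\}$, in which only the diagonal depends on $s$.
\end{itemize}
Its response is that of $h(s)$, extended by zero to $G$. We need channels of two kinds.

\begin{Lemma}\label{l:path}
Let $\gamma_a,\gamma_b>0$ and $0<K<\gamma_a\gamma_b/(\gamma_a+\gamma_b)$. On any simple path from $a$ to $b$ there is a channel with these frictions whose conductance $f(s)$ satisfies $f(0)<K<f(1)$.
\end{Lemma}

\begin{proof}
Let $D$ be the adjacency matrix of the path and $h=MD+\sigma e_ae_a^*$, with $M>0$. This matrix is controllable, since an eigenvector vanishing at an end of the path vanishes everywhere.

The spectrum of $D$ is simple, and its eigenvectors satisfy $u(a)^2=u(b)^2\neq0$. For $\sigma=0$ and $M\to\infty$, Lemma~\ref{l:avg} therefore gives
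\[
C\to\frac{\gamma_aT_a+\gamma_bT_b}{\gamma_a+\gamma_b}\,\Id .
\]
So the conductance tends to $\gamma_a\gamma_b/(\gamma_a+\gamma_b)$. Fix $M$ such that it exceeds $K$. As $\sigma\to\infty$, Lemma~\ref{l:avg} with $P=e_ae_a^*$ gives $C_{aa}\to T_a$, so the conductance tends to $0$. We let $\sigma$ decrease from a large value to $0$ as $s$ goes from $0$ to $1$.
\end{proof}

We say that two baths $a,b$ \emph{feed} a cycle $z$ if they are joined to $z$ by vertex-disjoint paths, each meeting $z$ only at its last vertex. These paths, which may have length zero, are called the tails. We also write $z$ for a unit flow around the cycle. In the next channel the two arms of the cycle interfere almost destructively. This is the mechanism of current magnification known from mesoscopic rings \cite{JD}.

\begin{Lemma}\label{l:ring}
Let $a,b$ feed $z$, and let $\delta,I>0$. On the union of $z$ and the tails there is a channel with $\gamma_a=\gamma_b=\delta$ and response
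\[
(T_a-T_b)\bigl(f(s)\,z+K(s)\,\pi\bigr),\qquad f(0)<-I,\quad f(1)>I,\quad0\le K(s)\le\delta,
\]
where $\pi$ is the unit flow along a simple path from $a$ to $b$.
\end{Lemma}

\begin{proof}
The tails end at vertices $x\ne y$, which split $z$ into two arms. At least one of them, say arm 1, has interior vertices. Let $\pi$ pass through arm 2. Replacing $s$ by $1-s$ if necessary, we may assume that $z$ runs through arm 1 from $x$ to $y$. By conservation, every channel on this subgraph has a response of the stated form. Here $K(s)\in[0,\delta]$ is the conductance, and $f(s)(T_a-T_b)$ is the flux in arm 1.

We use Lemma~\ref{l:elim}, the second set being the interiors of the arms. Let $D_1,D_2$ be the adjacency matrices of these interiors, and put
\[
J=J_1\oplus J_2,\qquad J_1=\sigma-D_1,\qquad J_2=-3-D_2,\qquad\sigma\ge3 .
\]
Then $J_1>0>J_2$, so $J$ is invertible with simple spectrum. We have $\hat h_{xy}=t_1+t_2$, where $t_l$ is the contribution of arm $l$. If the arm has interior vertices, $t_l=-g'g''/\det J_l$, with $g',g''$ the entries of $k$ on its first and last edges. Otherwise $t_l=k_{xy}$.

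Given $M>1$, choose these entries so that $t_2=-M$, and $t_1=M+1$ at $\sigma=3$. Since $t_1\to0$ as $\sigma\to\infty$, there is a continuous $\sigma(s)\geq3$ with $t_1=M-1$ at $s=0$ and $t_1=M+1$ at $s=1$. Put $-1$ on the edges of the tails, and choose the diagonal of $k_0$ so that $\hat h$ has zero diagonal. Only the diagonal of $k$ depends on $s$. Let $h(s)=Sk(s)S$, where $S=\Id\oplus L\Id$.

The matrix $h(s)$ is controllable. Indeed, an eigenvector vanishing at $a$ and $b$ vanishes on both tails, including $x$ and $y$. As $J_1$ and $J_2$ have disjoint spectra, it also vanishes on one arm. The eigenvalue equations at $x$ and along the other arm then force it to vanish everywhere.

For $s=0$ and $s=1$, the matrix $\hat h$ lives on a path from $a$ to $b$, with $\hat h_{xy}=-1$ and $+1$ respectively. These two matrices do not depend on $M$ and are conjugate by a diagonal matrix of signs. They thus have the same conductance $K_0$. It is positive by \eqref{e:K}, since $(A_{\hat h}^{\,d})_{ab}\neq0$ when $d$ is the length of the path. By Lemma~\ref{l:elim}, the flux in the first edge of arm 1 tends, as $L\to\infty$, to
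\[
2t_1\hat r_{xy}=\frac{t_1}{t_1+t_2}\,K_0\,(T_a-T_b).
\]
Hence $f(0)\to-(M-1)K_0$ and $f(1)\to(M+1)K_0$. Take first $M$ and then $L$ large.
\end{proof}

To run several channels in one network, we replace each vertex of $G$ by a \emph{spider}. This is a central vertex $o$ with paths, called legs, attached to it. The far end $o_j$ of leg $j$ is its \emph{tip}. We distribute the poles of the central Weyl function among the legs, as in the inverse spectral theory of star graphs \cite{PRT}. What we need in addition is control of the eigenvectors at the tips, including their signs.

\begin{Lemma}\label{l:spider}
Let $\omega_1,\dots,\omega_k$ be distinct real numbers, and let $\alpha_1,\dots,\alpha_k>0$ have sum less than $1$. Let $\tau_{jc}\in\real$ for $1\le j\le d$ and $1\le c\le k$. Let $\eta>0$ and let $\Lambda\subset\real$ be finite. There is a matrix $D$ on a spider with $d$ legs, of at most $2k$ vertices each, that is negative on all edges and has the following properties.
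\begin{itemize}
\item[\rm(i)] Its spectrum is simple, and no eigenvector vanishes at the center or at a tip.
\item[\rm(ii)] Each $\omega_c$ is an eigenvalue. There are unit eigenvectors $u_c$ and constants $\kappa_j>0$ with
\[
|u_c(o)^2-\alpha_c|<\eta,\qquad|\kappa_ju_c(o_j)-\tau_{jc}|<\eta .
\]
\item[\rm(iii)] The other eigenvalues of $D$, and the eigenvalues of its restrictions to the legs, lie outside $\Lambda$.
\item[\rm(iv)] There are matrices $D'_c$ on the spider with $(u_{c'},D'_cu_{c'})=\delta_{cc'}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Consider a function
\begin{equation}\label{e:F}
F(\lambda)=\lambda-\lambda_0-\sum_{\mu\in\MM}\frac{\rho_\mu}{\lambda-\mu},\qquad\rho_\mu>0,
\end{equation}
and a partition of the finite set $\MM\subset\real$ into nonempty sets $\MM_1,\dots,\MM_d$. Every probability measure with $n$ atoms is the spectral measure, at the first site, of a unique $n\times n$ Jacobi matrix with negative off-diagonal entries \cite{GS}. This matrix is given by the Gram--Schmidt procedure, so it depends smoothly on the atoms and their weights. Take as leg $j$ the Jacobi matrix of the measure $g_j^{-2}\sum_{\mu\in\MM_j}\rho_\mu\delta_\mu$, where $g_j>0$ normalizes it. Attach its first site to the center with the entry $-g_j$, and put $D_{oo}=\lambda_0$.

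Then $((\lambda-D)^{-1})_{oo}=1/F(\lambda)$. The function $F$ has $|\MM|+1$ simple zeros, which must therefore be all the eigenvalues of $D$. The eigenvalue equation on each leg shows that the unit eigenvectors, with a suitable sign, satisfy
\begin{equation}\label{e:tip}
u(o)=F'(\lambda)^{-1/2},\qquad u(o_j)=\frac{b_j\,u(o)}{P_j(\lambda)},\qquad P_j(\lambda)=\prod_{\mu\in\MM_j}(\mu-\lambda).
\end{equation}
Here $b_j>0$ is the product of the absolute values of the entries on the edges from $o$ to $o_j$. This proves (i). It remains to choose $F$.

Put $\alpha_0=1-\sum_{c\ge1}\alpha_c$. For distinct $\nu_0,\dots,\nu_k$, the function
\[
F_\nu(\lambda)=\Bigl(\sum_{c=0}^k\frac{\alpha_c}{\lambda-\nu_c}\Bigr)^{-1}
\]
has the form \eqref{e:F}, with $k$ poles, and $F_\nu'(\nu_c)=1/\alpha_c$. We write $\nu=\omega$ when $\nu_c=\omega_c$ for all $c\geq1$. Fix $\nu_0\notin\Lambda\cup\{\omega_1,\dots,\omega_k\}$ such that the poles of $F_\omega$ avoid $\Lambda$. This is possible because a given point is a pole for at most one value of $\nu_0$. We shall use
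\[
F_{\nu,\ve}(\lambda)=F_\nu(\lambda)-\sum_{j,c}\frac{\ve}{\lambda-\mu_{jc}},\qquad\mu_{jc}=\omega_c+\xi\theta_{jc}.
\]
Leg $j$ receives the poles $\mu_{j1},\dots,\mu_{jk}$, and leg 1 also receives those of $F_\nu$.

For $\nu=\omega$ and $\xi\to0$, we have $P_j(\omega_c)/\xi\to\theta_{jc}p_{jc}$, where $p_{jc}\ne0$ does not depend on $\theta$. Choose distinct nonzero $\theta_{jc}$ such that $\sqrt{\alpha_c}/(\theta_{jc}p_{jc})$ is within $\eta/2$ of $\tau_{jc}$. Then fix $\xi>0$ so small that
\begin{equation}\label{e:xi}
\bigl|\xi\sqrt{\alpha_c}/P_j(\omega_c)-\tau_{jc}\bigr|<\eta ,
\end{equation}
and that the $\mu_{jc}$ are distinct and avoid $\Lambda$ as well as the zeros and poles of $F_\omega$.

For $(\nu,\ve)$ near $(\omega,0)$, the zero $\lambda_c(\nu,\ve)$ of $F_{\nu,\ve}$ near $\omega_c$ is a smooth function, with $\lambda_c(\nu,0)=\nu_c$. The implicit function theorem gives $\nu(\ve)\to\omega$ such that $\lambda_c(\nu(\ve),\ve)=\omega_c$ for $1\le c\le k$. Let $D$ be the matrix associated with $F_{\nu(\ve),\ve}$ for a small $\ve>0$.

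Property (ii), with $\kappa_j=\xi/b_j$, follows from \eqref{e:tip} and \eqref{e:xi}. As $\ve\to0$, the remaining zeros tend to $\nu_0$ and the $\mu_{jc}$, and the poles of $F_{\nu(\ve)}$ tend to those of $F_\omega$. This gives (iii). Finally, for fixed small $\ve$, the matrix with entries
\[
\partial\lambda_{c'}/\partial\nu_c=(u_{c'},(\partial D/\partial\nu_c)u_{c'})
\]
is close to the identity. Suitable linear combinations of the $\partial D/\partial\nu_c$ therefore satisfy (iv).
\end{proof}

\begin{Lemma}\label{l:sup}
Consider $n\ge0$ channels, with subgraphs $G^c$, frictions $\gamma^c$, matrices $h^c(s_c)$ and responses $\Phi^c(s_c)$. Assume that $\sum_c\gamma^c_a<\Gamma_a$ for all $a\in\HH$, and let $\eta>0$. Then there are a subdivision of $G$, with at most $4n$ added vertices per edge, and a continuous family $h(s)$, $s\in[0,1]^n$, of controllable matrices on it that are negative on all edges, such that the response of $h(s)$ with frictions $\Gamma$ is within $\eta$ of $\sum_c\Phi^c(s_c)$ for every $s$.
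\end{Lemma}

\begin{proof}
\emph{Construction.} Choose distinct numbers $\omega_1,\dots,\omega_n$. For each vertex $x$ of $G$ in turn, we build by Lemma~\ref{l:spider} a spider matrix $D_x$ with center $x$ and one leg for each edge at $x$. The data are as follows.
\begin{itemize}
\item The prescribed eigenvalues are the $\omega_c$ with $x\in G^c$.
\item If $x$ is one of the two distinguished baths of channel $c$, then $\alpha_c=\gamma^c_x/\Gamma_x$. Otherwise $\alpha_c$ is a small positive number.
\item If $xy$ is an edge of $G$ with both ends in $G^c$, the values of $\tau$ on the two corresponding legs are $1$ and $-h^c_{xy}$. All other values of $\tau$ are $1$.
\item The set $\Lambda$ contains all the $\omega_c$, and all eigenvalues of the earlier spiders and of their legs.
\end{itemize}
If $x$ lies in no channel, its spider is the single vertex $x$, which also serves as all its tips, and $D_x$ is a number outside $\Lambda$.

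Put $D=\bigoplus_xD_x$. Its eigenspace for $\omega_c$ has the orthonormal basis $(u_{x,c})_{x\in G^c}$, and we denote the projection onto it by $P_c$. We call the other eigenvalues of $D$ \emph{spare}. A spare eigenvalue is simple. It belongs to one spider and is not an eigenvalue of any other spider, or of a leg of one.

For each edge $e=xy$, join the two corresponding tips by an entry $-w_e$, where $w_e>0$ is close to the product $\kappa_{x,e}\kappa_{y,e}$ of the constants in Lemma~\ref{l:spider}(ii). This produces a subdivision of $G$ with at most $4n$ added vertices per edge. Let $W_0$ be the matrix of these links, and set
\[
h(s)=LD+W(s),\qquad W(s)=W_0+\sum_c\sum_{x\in G^c}h^c_{xx}(s_c)\,D'_{x,c}.
\]
For large $L$, this matrix is negative on all edges.

In the basis $(u_{x,c})$, the matrix $P_cW(s)P_c$ has the same diagonal as $h^c(s_c)$. Its off-diagonal entries are as close as we wish to those of $h^c$. The matrix $P_c\Gamma P_c$ is diagonal, with entries $\Gamma_xu_{x,c}(x)^2$ as close as we wish to $\gamma^c_x$. The matrix $P_c\Gamma TP_c$ has the same entries multiplied by $T_x$. Controllability is an open condition and $[0,1]$ is compact. We can therefore fix all tolerances so that these \emph{perturbed channels} are controllable from their two distinguished baths, and so that the sum of their responses is within $\eta/2$ of $\sum_c\Phi^c(s_c)$. This leaves $(w_e)$ free in a nonempty open set.

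\emph{Controllability.} We claim that, for suitable $(w_e)$ and all large $L$, the matrix $h(s)$ is controllable for every $s$. Otherwise there are $L_l\to\infty$, $s^l\to s$, and unit eigenvectors $\psi_l\to\psi$ of $D+W(s^l)/L_l$ that vanish on $\HH$. Their eigenvalues $\lambda_l$ tend to some $\lambda$, and $D\psi=\lambda\psi$.

Suppose that $\lambda=\omega_c$. The identity $P_cW(s^l)\psi_l=L_l(\lambda_l-\omega_c)P_c\psi_l$ shows that $\psi$ is an eigenvector of $P_cW(s)P_c$. Since $u_{x,c}(x)\neq0$, its coefficients at the two distinguished baths vanish. This contradicts the controllability of the perturbed channel.

Suppose next that $\lambda$ is a spare eigenvalue of $D_v$, with unit eigenvector $u=\pm\psi$. Fix a bath $a$. Since $u(v)\ne0$, the distance $d$ from $v$ to $a$ in $G$ is positive. Let $\psi_l^v$ be the restriction of $\psi_l$ to the spider of $v$, and let $\GG_l=\bigoplus_{x\ne v}(\lambda_l-D_x)^{-1}$, extended by zero. These matrices are bounded for large $l$, so
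\[
\psi_l=\sum_{j\ge0}L_l^{-j}\bigl(\GG_lW(s^l)\bigr)^j\psi_l^v .
\]
Each factor $W$ couples a spider only to itself and to adjacent spiders. Hence
\begin{equation}\label{e:geo}
0=L_l^{\,d}\,\psi_l(a)\ \longrightarrow\ \pm\sum_\varpi A_\varpi\prod_{e\in\varpi}w_e ,
\end{equation}
where $\varpi$ runs over the shortest paths from $v$ to $a$ in $G$.

Up to sign, $A_\varpi$ is the product of the value of $u$ at a tip and of entries of resolvents $(\lambda-D_x)^{-1}$, $x\neq v$. Each entry is taken between two tips, or between a tip and the center. By Cramer's rule on a tree, it equals the product of the entries of $D_x$ on the edges of the connecting path, times the characteristic polynomials at $\lambda$ of the unused legs, divided by $\det(\lambda-D_x)$. It is nonzero because $\lambda$ is spare. So $A_\varpi\ne0$, and $A_\varpi$ depends neither on $s$ nor on $(w_e)$.

Distinct paths give distinct monomials, so the sum in \eqref{e:geo} is a nonzero polynomial in $(w_e)$. There are finitely many spare eigenvalues. Choosing $(w_e)$ outside the zero sets of the corresponding polynomials gives a contradiction, and proves the claim.

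\emph{Fluxes.} Let $L_l\to\infty$ and $s^l\to s$, and let $C$ be a limit point of the solutions of \eqref{e:red}. By Lemma~\ref{l:avg}, $C$ commutes with $D$, and $P_cCP_c$ is the unique solution $C^c$ of the reduced equation of the perturbed channel $c$. A spare eigenvector is supported in one spider, so it does not contribute to the entry of $C$ between two linked tips. The flux through the link of $e=xy$ therefore tends to
\[
\sum_{c:\ x,y\in G^c}2\,(u_{x,c},W(s)u_{y,c})\,\im C^c_{xy},
\]
which is the sum of the fluxes of the perturbed channels. As the sequence $s^l$ was arbitrary, the convergence is uniform on $[0,1]^n$. It suffices to take $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Necessity is Lemma~\ref{l:nec}. For sufficiency, let $\RR$ be the vector space of linear maps that satisfy (A), (B) and (C), with $K$ symmetric but of arbitrary sign. We first construct a basis of $\RR$.

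Let $z$ be a cycle in $G_0$. We claim that the pairs of baths that feed $z$ form a connected graph on $\HH$. Since $\mathcal B$ is $2$-connected, Menger's theorem gives two paths from $\infty$ to $z$ that share only $\infty$. So some pair $a,b$ feeds $z$. From any other bath $a'$, follow a simple path until it first meets $z$ or one of the two tails. If it meets the tail of $b$, then $a,a'$ feed $z$. Otherwise $a',b$ feed $z$. This proves the claim.

Consider now the following elements of $\RR$:
\begin{itemize}
\item $(T_a-T_b)\pi_{ab}$ for each pair of baths, where $\pi_{ab}$ is the unit flow along a fixed simple path from $a$ to $b$;
\item $(T_a-T_b)z$, where $z$ runs over a basis of cycles of $G_0$, and $ab$ runs over a spanning tree of the pairs that feed $z$.
\end{itemize}
Subtracting $\sum_{a<b}K_{ab}(T_a-T_b)\pi_{ab}$ from an element of $\RR$ leaves a linear map from $\real^\HH$ modulo constants to the cycle space of $G_0$. The second family is a basis of such maps. The two families thus form a basis $\Psi_1,\dots,\Psi_N$ of $\RR$, and the coordinates along the first family are the $K_{ab}$.

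Let $\Phi=\sum_cy_c\Psi_c$ be the prescribed response. Under either assumption on the frictions, there are numbers $\gamma_{ab}>0$ with
\[
\sum_{b\ne a}\gamma_{ab}<\Gamma_a,\qquad K_{ab}<\frac{\gamma_{ab}\gamma_{ba}}{\gamma_{ab}+\gamma_{ba}} .
\]
In the general case take $\gamma_{ab}$ slightly above $2K_{ab}$, and for two baths take it slightly below $\Gamma_a$.

For each $\Psi_c$ in the first family, Lemma~\ref{l:path} gives a channel with frictions $\gamma_{ab},\gamma_{ba}$ and response $f_c(s_c)\Psi_c$, where $f_c(0)<y_c<f_c(1)$. Fix these channels. For each $\Psi_c$ in the second family, Lemma~\ref{l:ring} gives a channel with frictions $\delta$ and response $f_c(s_c)\Psi_c+O(\delta)$, where $f_c(0)<y_c-1$ and $f_c(1)>y_c+1$. The error term lies in $\RR$, and its implied constant depends only on $G$, $\HH$ and the basis.

For small $\delta$, the frictions of all channels at a bath $a$ add up to less than $\Gamma_a$. Moreover, the sum $\Phi(s)$ of their responses has the following property:
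\begin{equation}\label{e:faces}
\text{the $c$-th coordinate of $\Phi(s)-\Phi$ is negative if $s_c=0$ and positive if $s_c=1$.}
\end{equation}
By compactness, \eqref{e:faces} is stable under uniformly small perturbations.

Lemmas~\ref{l:sup} and~\ref{l:pin} give a continuous family $V(s)$, $s\in[0,1]^N$, of attractive networks with frictions $\Gamma$ whose responses are uniformly as close to this sum as we wish. They all live on one subdivision, with at most $4N$ added masses per edge. Their responses belong to $\RR$ by Lemma~\ref{l:nec}, are continuous in $s$, and satisfy \eqref{e:faces}. The Poincar\'e--Miranda theorem \cite{Ku} states that a continuous map $[0,1]^N\to\real^N$ with these signs on the faces has a zero. At such a zero, the response of $V(s)$ is exactly $\Phi$.
\end{proof}

\section{Networks without added masses}

With two baths, subdivision can be dispensed with for almost all flows, provided that couplings of both signs are allowed, as they are in the model of \cite{EZ}.

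\begin{Theorem}\label{t:two}
Let $\HH=\{a,b\}$ and assume that every edge of $G$ is live. Fix $\Gamma_a,\Gamma_b>0$ and $T_a>T_b$. Lebesgue-almost every conserved flow with
\[
0<\phi_a<\frac{\Gamma_a\Gamma_b}{\Gamma_a+\Gamma_b}\,(T_a-T_b)
\]
is the flux of a network on $G$ itself.
\end{Theorem}

\begin{proof}
Let $\mathcal F$ be the set of these flows. The set of fluxes of networks on $G$ is semialgebraic, by the Tarski--Seidenberg theorem. A semialgebraic set with empty interior has lower dimension \cite{BCR}, and so has measure zero. It is therefore enough to show that every $\phi\in\mathcal F$ is a limit of fluxes.

View $G$ as an electrical circuit with conductances $c^0_{ij}>0$. Let $v$ be the potential that equals $1$ at $a$, equals $0$ at $b$, and is harmonic elsewhere. For each edge $ij$, the difference $v_i-v_j$ is a rational function of $c^0$. It is not identically zero: take a simple path from $a$ to $b$ through $ij$ and let all other conductances tend to zero. We may thus fix $c^0$ such that $v_i\ne v_j$ on every edge.

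Put $c_{ij}=\phi_{i\to j}/(v_i-v_j)$. Let $\Delta$ be the matrix on $G$ with off-diagonal entries $-c_{ij}$ and zero row sums. Then $\Delta v=\phi_a(e_a-e_b)$. Replacing $c$ by $c+\eta c^0$ with small $\eta$ moves $\phi$ slightly within $\mathcal F$. Since the Laplacian of $c^0$ is positive definite on the vertices outside $\HH$, we may assume that the block of $\Delta$ on these vertices is invertible.

We apply Lemma~\ref{l:elim} with $\HH$ as the first set. Let $k$ be $\lambda\Delta$, with $\lambda>0$ and with the two diagonal entries at the baths changed so that $\hat h$ has zero diagonal. The columns of $E$ are $v$ and $1-v$, and $\hat h_{ab}=-\lambda\phi_a$. Consequently,
\[
2k_{ij}(E\hat rE^*)_{ij}=-2\lambda\hat r_{ab}\,c_{ij}(v_i-v_j)=\frac{2\hat h_{ab}\hat r_{ab}}{\phi_a}\;\phi_{i\to j}.
\]
The numerator is the flux of the two-site system $\hat h$. It is continuous in $\lambda$ and vanishes at $\lambda=0$. By the proof of Lemma~\ref{l:path}, it tends to $(T_a-T_b)\Gamma_a\Gamma_b/(\Gamma_a+\Gamma_b)$ as $\lambda\to\infty$. For some $\lambda$ it equals $\phi_a$, and the displayed flow is then $\phi$.

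Two hypotheses of Lemma~\ref{l:elim} remain to be arranged. An arbitrarily small change of the diagonal of $J$ makes its spectrum simple, and changes the displayed flow arbitrarily little. Next, the non-controllable matrices on $G$ form an algebraic set, which is proper by Lemma~\ref{l:sup} with $n=0$. So there are $k_n\to k$ for which $S_nk_nS_n$ is controllable. Lemmas~\ref{l:elim} and~\ref{l:pin} now give networks on $G$ with flux arbitrarily close to $\phi$.
\end{proof}

By \eqref{e:two}, the range of $\phi_a$ cannot be enlarged. In particular, almost every admissible pair $(J_1,J_2)$ in Example~\ref{x:loop} occurs with only three masses. We do not know whether attractive springs suffice in Theorem~\ref{t:two}.

\section{Anharmonic perturbations}

Eckmann and Zabey argued that the directions of their fluxes survive a weak quartic perturbation, assuming some regularity of the steady state. We do not treat quartic potentials. For perturbations with small Hessian, a class studied for chains in \cite{Me}, we show that even the values of the fluxes can be kept.

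We add to $\frac12(q,Vq)$ a potential
\[
U(q)=\sum_{\text{edges }ij}U_{ij}(q_i-q_j)+\sum_iU_i(q_i),
\]
whose terms are smooth and have vanishing first derivative at $0$. Let $\|U\|$ be the largest supremum norm of their second derivatives. The flux $\phi_{i\to j}$ is still the mean of $p_j$ times the force that the spring $ij$ exerts on $j$.

\begin{Theorem}
Assume that every edge of $G$ is live, and let $T$ and $\phi$ satisfy the conditions of Corollary~\ref{c:flow}. There are a subdivision of $G$, frictions, and $\ve>0$ with the following property. For every $U$ on this subdivision with $\|U\|\le\ve$, there is an attractive $V$ such that the perturbed network has a unique steady state, and its flux is exactly $\phi$.
\end{Theorem}

\begin{proof}
Take $\Phi$ with $\Phi(T)=\phi$, as in Corollary~\ref{c:flow}. Let $V(s)$ be the family from the proof of Theorem~\ref{t:main}. Its responses $\Phi_s$ satisfy \eqref{e:faces}. The drift matrices $A_s$ form a compact family of stable matrices. The solutions of $A_s^*\Pi_s+\Pi_sA_s=-\Id$ are therefore uniformly bounded and uniformly positive.

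The perturbation adds to the drift a term that vanishes at $0$ and has Lipschitz constant $O(\ve)$. For small $\ve$, the difference $y$ of two solutions driven by the same noise thus satisfies
\[
\frac{d}{dt}(y,\Pi_sy)\le-\frac12|y|^2 .
\]
This contraction gives a unique steady state $\mu_{s,U}$. It\^o's formula for the same quadratic form bounds its second moments uniformly.

Now couple in the same way two systems with parameters $(s,U)$ and $(s',U')$, the second one being stationary with state $x'$. The right side above acquires a term bounded by a constant times $(\|V(s)-V(s')\|+\|U-U'\|)\,|x'|\,|y|$. In the quadratic Wasserstein distance, it follows that
\[
W_2(\mu_{s,U},\mu_{s',U'})\le\mathrm{const}\cdot\bigl(\|V(s)-V(s')\|+\|U-U'\|\bigr).
\]
Each flux is the mean of a product of two Lipschitz functions. The perturbed flux is therefore $\Phi_s(T)+e(s)$, where $e(s)$ is continuous in $s$ and uniformly $O(\ve)$. The stationarity of the mean energy of each spring and of each mass shows that $e(s)$ is a conserved flow on $G$.

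The evaluation map $\Psi\mapsto\Psi(T)$ from $\RR$ to the conserved flows is onto, because its image contains the nonempty open set described in Corollary~\ref{c:flow}. Let $\iota$ be a linear right inverse. For small $\ve$, the family $\Phi_s+\iota e(s)$ still satisfies \eqref{e:faces}. By the Poincar\'e--Miranda theorem, it equals $\Phi$ for some $s$. Evaluating at $T$ gives $\Phi_s(T)+e(s)=\phi$.
\end{proof}

\end{document}
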